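\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ty}{\mathcal T}
\newcommand{\co}{\mathcal C}
\newcommand{\rad}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Vector--Valued Wavelet Projections]
{The Exact Range of Unconditionality for Wavelets
in Vector--Valued Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

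\section{Main Results}

\subsection{A Short Account of the Problem}\hfill

The Haar expansion converges unconditionally in $L^p_X$, $1<p<\infty$,
precisely when the Banach space $X$ has the UMD--property
(see \cite[Chapter 4]{HNVW1}). For regular wavelets, unconditional
convergence in UMD--valued $L^p$ goes back to T.~Figiel \cite{Fig}; see
also T.~Hyt\"onen \cite{Hyt}.

In the Sobolev spaces $H^{s,p}$ the limited smoothness of a wavelet
becomes an obstacle, already for scalar functions. The Haar functions
belong to $H^{s,p}$ and to its dual when $-1/p'<s<1/p$, and in this range
they form a Schauder basis \cite{GSU}. H.~Triebel \cite{Tri2} proved
unconditionality in the smaller range
\begin{equation}\label{eq:scalar}
  \max(1/p,1/2)-1<s<\min(1/p,1/2)
\end{equation}
and asked about the remaining values of $s$. A.~Seeger and T.~Ullrich
\cite{SU} showed that \eqref{eq:scalar} is sharp. They also found the
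growth of the norms of Haar projections outside this range.
R.~Srivastava \cite{Sri} obtained corresponding results for spline
wavelets.

These results rest on the description of $H^{s,p}$ by a square function.
For functions with values in a UMD space there is a randomized
substitute, see M.~Meyries and M.~Veraar \cite{MV}, but pointwise
estimates by maximal functions cannot be inserted into it. We consider
Triebel's question in this setting: \emph{given a Banach space $X$ and a
compactly supported wavelet, for which $s$ and $p$ is the wavelet
expansion unconditional in $H^{s,p}(\R^d;X)$?} We know of no earlier
answer for general $X$, even for the Haar system.

\subsection{The Main Result}\hfill

Fix an orthonormal multiresolution analysis of $L^2(\R^d)$ with dilation
$2$, scaling function $\phi$ and set of mother wavelets $\Psi$. We assume
only that these functions are real, bounded and compactly supported. The
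Haar system and all Daubechies systems \cite{Dau} are included. Put
\[
  \cW=\{\phi(\cdot-k):k\in\Z^d\}\cup
  \{2^{jd/2}\psi(2^j\cdot-k):\psi\in\Psi,\ j\ge0,\ k\in\Z^d\}.
\]
We call $j$ the level of a wavelet and give the translates of $\phi$ the
level $-1$. For a finite set $E\subset\cW$ let
\[
  P_Ef=\sum_{w\in E}\langle f,w\rangle\,w,\qquad f\in\cS(\R^d)\otimes X,
\]
and, writing $H^{s,p}_X=H^{s,p}(\R^d;X)$, let
\[
  \Gamma(N)=\Gamma_{s,p,X}(N)=\sup\big\{\|P_E:H^{s,p}_X\to H^{s,p}_X\|:
  E\text{ meets at most $N$ levels}\big\}.
\]
Thus $1\le\Gamma(N)\le\infty$. We say that $\cW$ is \emph{unconditional}
in $H^{s,p}_X$ if $\Gamma$ is bounded.

The wavelet enters the answer through its scalar smoothness exponents
\[
  \sigma(r)=\sup\{s\ge0:\phi\in H^{s,r}(\R^d)\},\qquad 1<r<\infty .
\]
The space enters through the supremum $p_X$ of its types and the infimum
$q_X$ of its cotypes. The corresponding indices of $L^p_X$ are
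\[
  \ty=\min(p,p_X),\qquad \co=\max(p,q_X).
\]

\begin{thm}[Main Result]\label{thm:main}
Let $X\ne\{0\}$ be a Banach space, $1<p<\infty$ and $s\in\R$. Then $\cW$
is unconditional in $H^{s,p}_X$ if and only if $X$ has the UMD--property
and
\begin{equation}\label{eq:range}
  -\sigma(\ty')<s<\sigma(\co).
\end{equation}
\end{thm}

Both endpoints are always excluded, whether or not $X$ attains its
indices. Outside \eqref{eq:range} we determine the power with which
$\Gamma$ grows. For $0\le s<\sup_r\sigma(r)$ put
$r(s)=\sup\{r:\phi\in H^{s,r}\}$.

\begin{thm}\label{thm:growth}
Let $X\neq\{0\}$ be a UMD space and $1<p<\infty$. Then
\[
  \limsup_{N\to\infty}\frac{\log\Gamma(N)}{\log N}=
  \begin{cases}
    \big(1/r(s)-1/\co\big)_+, & 0\le s<\sigma(p),\\[2pt]
    \big(1/r(-s)-1/\ty'\big)_+, & -\sigma(p')<s\le0 .
  \end{cases}
\]
For all other $s$ we have $\Gamma(1)=\infty$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:growth}]
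By \eqref{eq:duality} we may replace $(s,p,X)$ by $(-s,p',X^*)$. The
space $X$ is UMD if and only if $X^*$ is, and then
$\max(p',q_{X^*})=\ty'$. So we assume $s\ge0$. By Lemma
\ref{lem:regularity}(b), $\phi\in H^{s,r}$ holds if and only if
$s<\sigma(r)$.

If $\Gamma$ is bounded, Proposition \ref{pro:lower} shows that $X$ is UMD
and that $\phi$ lies in $H^{s,p}\cap H^{s,q_X}$. Hence $s<\sigma(\co)$.
Conversely, let $X$ be UMD and $s<\sigma(\co)$. Lemma
\ref{lem:regularity}(b) gives $q>\co$ with $\phi\in H^{s,q}$. Since $X$
has cotype $q$, Proposition \ref{pro:upper} with $r=q$ shows that
$\Gamma$ is bounded. This proves Theorem \ref{thm:main}.

If $s\ge\sigma(p)$, then $\Gamma(1)=\infty$ by Proposition
\ref{pro:lower}(a). Let $s<\sigma(p)$, so that $r(s)>p$. If $r(s)>\co$,
then $\Gamma$ is bounded. Otherwise Proposition \ref{pro:upper}, with
$r\uparrow r(s)$ and $q\downarrow\co$, bounds the upper limit by
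$1/r(s)-1/\co$. If this number is positive, then $\co=q_X$, and
Proposition \ref{pro:lower}(c) gives the opposite inequality.
\end{proof}

In the range \eqref{eq:range}, the wavelet series of every
$f\in H^{s,p}_X$ converges unconditionally to $f$. Indeed, its finite
subsums are bounded in a reflexive space, so it converges
unconditionally. The sum is $f$ for $f\in\cS\otimes X$ by the $L^2$
theory, and then for all $f$ by density.

For the Haar system $\sigma(r)=1/r$, and the two theorems take the
following form.

\begin{cor}
The Haar system is unconditional in $H^{s,p}_X$ if and only if $X$ is UMD
and
\[
  \max(1/p,1/p_X)-1<s<\min(1/p,1/q_X).
\]
If $X$ is UMD and $-1/p'<s<1/p$, the growth exponent of $\Gamma$ is the
distance from $s$ to this interval.
\end{cor}

For instance, let $X$ be $\ell^u$, $L^u(0,1)$ or the Schatten class
$S^u$, where $1<u<\infty$. Then the range is
\[
  \max(1/p,1/u,1/2)-1<s<\min(1/p,1/u,1/2).
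\]
Taking $X=\ell^u$ in Theorem \ref{thm:main}, we also see that $\cW$ is
unconditional in $H^{s,p}_X$ for \emph{every} UMD space $X$ if and only
if $\phi\in H^{|s|,r}$ for every finite $r>1$.

Theorem \ref{thm:growth} determines only the exponent. We do not obtain
the exact order of $\Gamma(N)$, which \cite{SU} does provide for the
scalar Haar system.

The upper estimates rest on a bound for operators with a general profile,
proved in Section \ref{s:profile}. There we compare a thin set with
disjoint copies of itself by means of Stein's inequality, and then sum
over the copies by cotype. This device is due to R.~Lechner
\cite[Section 3]{Lec}, who used it for slabs along the faces of dyadic
cubes. The lower estimates in Section \ref{s:lower} use the separation of
frequencies introduced by J.~Bourgain \cite{Bou}, applied to wavelet
projections in place of Fourier multipliers.

\section{Preliminaries}

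We collect the notation and the known results that will be used. Unless
another reference is given, the facts on Banach spaces can be found in
\cite{HNVW1,HNVW2}, and those on scalar function spaces in \cite{Tri1}.
Banach spaces are complex; the real case follows by complexification. All
pairings are bilinear. Constants implied by $\lesssim$ never depend on
the number $N$ of levels.

\subsubsection*{Dyadic Cubes and Random Sums}\hfill

Let $Q_0=[0,1)^d$, $Q_{j,k}=2^{-j}(Q_0+k)$ and
$\cQ_j=\{Q_{j,k}:k\in\Z^d\}$. We write $\E_j$ for the conditional
expectation with respect to $\cQ_j$. For a finite sequence $(f_j)$ in
$L^p_X$ put
\[
  \rad{f_j}=\Big(\E\Big\|\sum_j\varepsilon_jf_j\Big\|_{L^p_X}^p\Big)^{1/p},
\]
where the $\varepsilon_j$ are independent random signs on a probability
space $\Omega$. Kahane's contraction principle, applied at each point of
$\R^d$, gives $\rad{c_jf_j}\le\rad{f_j}$ for real functions $c_j$ with
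$|c_j|\le1$. A sequence $(g_j)_{j\ge0}$ is called \emph{adapted} if
\begin{equation}\label{eq:adapted}
  g_j=\sum_kx_{j,k}\one_{Q_{j,k}},
\end{equation}
where only finitely many of the vectors $x_{j,k}\in X$ are nonzero.

\subsubsection*{The UMD--Property, Type and Cotype}\hfill

The space $X$ is UMD if martingale difference sequences in $L^p(X)$ are
unconditional with a uniform constant. It suffices to test Paley--Walsh
differences $\varepsilon_az_a(\varepsilon_1,\dots,\varepsilon_{a-1})$.

The space $X$ has cotype $q$ if
$(\sum\|x_i\|^q)^{1/q}\lesssim\E\|\sum\varepsilon_ix_i\|$, and type is
defined by the reverse inequality. If $X$ has cotype $q\ge p$, so does
every space $L^p(X)$. If $X$ is UMD, then $X$ is reflexive, $X^*$ is UMD,
$1<p_X\le2\le q_X<\infty$ and $q_{X^*}=p_X'$. Moreover $X$ is then
$K$--convex, which gives
\begin{equation}\label{eq:kconvex}
  \rad{f_j}\lesssim\sup\Big\{\Big|\sum_j\langle f_j,h_j\rangle\Big|:
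  h_j\in L^{p'}_{X^*},\ \rad{h_j}\le1\Big\}.
\end{equation}
Here $\rad{h_j}$ is formed in $L^{p'}_{X^*}$.

\subsubsection*{The Theorem of Maurey and Pisier}\hfill

If $X$ is infinite dimensional and $q=q_X<\infty$, then for every $N$
there are $x_1,\dots,x_N\in X$ such that for all real $t_a$
\begin{equation}\label{eq:MP}
  \Big(\sum_a|t_a|^q\Big)^{1/q}\le\Big\|\sum_at_ax_a\Big\|
  \le2\Big(\sum_a|t_a|^q\Big)^{1/q},
\end{equation}
see \cite{MP}.

\subsubsection*{The Inequalities of Stein--Bourgain and of Figiel}\hfill

Let $X$ be UMD. For increasing $\sigma$--finite $\sigma$--algebras
$\mathcal F_j$ one has
\begin{equation}\label{eq:stein}
  \rad{\E(f_j|\mathcal F_j)}\lesssim\rad{f_j}.
\end{equation}
Let $h_{j,k}$ be the Haar function on $Q_{j,k}$ which changes sign in the
first coordinate. By Figiel's theorem \cite{Fig}, the map
$h_{j,k}\mapsto h_{j,k+m}$, $m\in\Z^d$, has norm $\lesssim\log(2+|m|)$ on
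$L^p_X$. The UMD--property gives
$\|\sum x_{j,k}h_{j,k}\|_{L^p_X}\approx\rad{g_j}$ for $g_j$ as in
\eqref{eq:adapted}. Hence, for adapted sequences,
\begin{equation}\label{eq:figiel}
  \rad{g_j(\cdot-2^{-j}m)}\lesssim\log(2+|m|)\,\rad{g_j}.
\end{equation}

\subsubsection*{Sobolev Spaces}\hfill

Let $J^s=(1-\Delta)^{s/2}$ and $\|f\|_{H^{s,p}_X}=\|J^sf\|_{L^p_X}$. For
any Banach space $X$, the norm of $P_E$ is the least constant $C$ with
\[
  |\langle P_Ef,g\rangle|\le C\|f\|_{H^{s,p}_X}\|g\|_{H^{-s,p'}_{X^*}},
  \qquad f\in\cS\otimes X,\ g\in\cS\otimes X^*.
\]
The spaces $L^p_X$ and $L^{p'}_{X^*}$ norm each other, and $P_E$ is
symmetric. Therefore
\begin{equation}\label{eq:duality}
  \Gamma_{s,p,X}(N)=\Gamma_{-s,p',X^*}(N).
\end{equation}

Fix a real even function $\Phi\in C_c^\infty(\R^d)$ which equals $1$ on
the unit ball. Put $\Theta=\Phi-\Phi(2\,\cdot)$, $L_0=\Phi(D)$ and
$L_k=\Theta(2^{-k}D)$ for $k\ge1$. If $X$ is UMD, then
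\begin{equation}\label{eq:LP}
  \|f\|_{H^{s,p}_X}\approx\sup_n\,\rad{(2^{ks}L_kf)_{0\le k\le n}}
\end{equation}
for all $X$--valued tempered distributions $f$, see
\cite[Section 3]{MV}.

Finally, let $F\in H^{s,r}(\R^d)$ be scalar and compactly supported,
where $s\ge0$ and $1<r<\infty$. Then $J^sF$ decays exponentially away
from the support of $F$. In particular $J^sF\in L^u$ for $1\le u\le r$.

\section{The Profile Operators $S^a_j$}\label{s:profile}

Throughout this section $X$ is a UMD space of cotype $q$, and
$p\le r\le q<\infty$. The result of the section is Theorem
\ref{thm:profile}.

\subsection{Preparation}\hfill

For a real function $a$ on $\R^d$ and $g_j$ as in \eqref{eq:adapted}
define
\[
  S^a_jg_j=\sum_kx_{j,k}\,a(2^j\cdot-k).
\]
Let $\cR_N(a)$ be the least constant such that
\[
  \rad{S^a_jg_j}\le\cR_N(a)\,\rad{g_j}
\]
for all adapted sequences with at most $N$ nonzero terms. Then $\cR_N$ is
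subadditive and homogeneous. Splitting $a$ over the unit cubes gives
\begin{equation}\label{eq:single}
  \|S^a_jg_j\|_{L^p_X}\le
  \sum_{m\in\Z^d}\|a\|_{L^p(Q_0+m)}\,\|g_j\|_{L^p_X}.
\end{equation}
So, for fixed $N$, the quantity $\cR_N$ is continuous with respect to the
norm $\sum_m\|a\|_{L^p(Q_0+m)}$. This justifies the infinite
decompositions of $a$ used below. Since
$S_j^{a(\cdot-m)}g_j=S^a_j\big(g_j(\cdot-2^{-j}m)\big)$, inequality
\eqref{eq:figiel} yields
\begin{equation}\label{eq:shift}
  \cR_N(a(\cdot-m))\lesssim\log(2+|m|)\,\cR_N(a),\qquad m\in\Z^d.
\end{equation}

\subsection{Estimates for the Profile Operators}\hfill

\begin{lem}\label{lem:thin}
Let $\mu\ge1$ and let $A\subset Q_0$ be a nonempty union of cubes of
$\cQ_\mu$. Then
\[
  \cR_N(\one_A)\le C\,\mu\,N^{1/r-1/q}\,|A|^{1/r},
\]
where $C$ depends only on $p$, $q$ and $X$.
\end{lem}

\begin{proof}
For $B\subset Q_0$ write $B_j=2^{-j}(B+\Z^d)$, so that
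$S_j^{\one_B}g_j=\one_{B_j}g_j$. We split the indices $j$ into residue
classes modulo $\mu$, which accounts for the factor $\mu$. From now on
$j$ runs through a set $I$ of at most $N$ integers with mutual distances
at least $\mu$. We shall prove
\begin{align}
  \rad{\one_{A_j}g_j}&\lesssim|A|^{1/q}\,\rad{g_j},\label{eq:thin1}\\
  \rad{\one_{A_j}g_j}&\lesssim N^{1/p-1/q}|A|^{1/p}\,\rad{g_j}
  \qquad\text{if }N|A|\le1.\label{eq:thin2}
\end{align}
The two factors on the right are $N^{-1/q}(N|A|)^{1/q}$ and
$N^{-1/q}(N|A|)^{1/p}$. So the lemma follows from \eqref{eq:thin1} if
$N|A|\ge1$, and from \eqref{eq:thin2} otherwise.

\emph{Proof of \eqref{eq:thin1}.} Let
$n=\lfloor1/|A|\rfloor\ge1/(2|A|)$. Choose disjoint sets
$A^1=A,A^2,\dots,A^n$ in $Q_0$, each a union of cubes of $\cQ_\mu$ and of
measure $|A|$. Put
\[
  y_i=\sum_{j\in I}\varepsilon_j\one_{A^i_j}g_j\in L^p(\Omega;L^p_X).
\]
Fix $i\ge2$. For $j\in I$ let $\mathcal F_j$ be generated by $\cQ_j$ and
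the set $A_j\cup A^i_j$. This set is a union of cubes of $\cQ_{j+\mu}$,
so $(\mathcal F_j)_{j\in I}$ is increasing. The sets $A_j$ and $A_j^i$
have equal measure in each cube of $\cQ_j$, and $g_j$ is constant there.
Hence
\[
  \one_{A_j}g_j=2\cdot\one_{A_j}\,\E\big(\one_{A^i_j}g_j\,\big|\,\mathcal F_j\big).
\]
The contraction principle and \eqref{eq:stein} give
$\|y_1\|\lesssim\|y_i\|$. On the other hand, disjointness and the
contraction principle give $\|\sum_i\pm y_i\|\le\rad{g_j}$ for all signs.
Since $L^p(\Omega;L^p_X)$ has cotype $q$,
\[
  n^{1/q}\|y_1\|\lesssim\Big(\sum_{i=1}^n\|y_i\|^q\Big)^{1/q}
  \lesssim\rad{g_j}.
\]

\emph{Proof of \eqref{eq:thin2}.} Put
$\nu_j=\sum_{l\in I,\,l>j}\one_{A_l}$. For fixed $x$, the numbers
$\nu_j(x)$ belonging to those $j\in I$ with $x\in A_j$ are distinct
nonnegative integers. As $\sum_{\nu\ge0}(1+\nu)^{-p'}<\infty$, H\"older's
inequality gives the pointwise bound
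\[
  \Big(\sum_j\one_{A_j}\|g_j\|_X\Big)^p
  \lesssim\sum_j(1+\nu_j)^p\one_{A_j}\|g_j\|_X^p
  \lesssim\sum_j2^{\nu_j}\one_{A_j}\|g_j\|_X^p .
\]
On a cube of $\cQ_j$, the events $A_l$ with $l\in I$, $l\ge j$, depend on
disjoint blocks of binary digits. They are therefore independent, and
each has probability $|A|$. So the mean of $2^{\nu_j}\one_{A_j}$ over
such a cube is at most $|A|(1+|A|)^N\le e|A|$. Consequently
\[
  \rad{\one_{A_j}g_j}
  \lesssim|A|^{1/p}\Big(\sum_j\|g_j\|^p_{L^p_X}\Big)^{1/p}
  \le|A|^{1/p}N^{1/p-1/q}\Big(\sum_j\|g_j\|^q_{L^p_X}\Big)^{1/q}.
\]
The last factor is $\lesssim\rad{g_j}$ by cotype.
\end{proof}

\begin{thm}\label{thm:profile}
Let $r<r_1<\infty$, let $\lambda\ge0$ be an integer and let
$a\in C^1(\R^d)$ be real. Put
\[
  b_m=\|a\|_{L^{r_1}(Q_0+m)}+2^{-\lambda}\|\nabla a\|_{L^{r_1}(Q_0+m)}.
\]
Then
\[
  \cR_N(a)\le C\,N^{1/r-1/q}(1+\lambda)^2\sum_{m\in\Z^d}\log(2+|m|)\,b_m,
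\]
where $C$ depends only on $d$, $p$, $q$, $r$, $r_1$ and $X$.
\end{thm}

\begin{proof}
Let $c\ge0$ be supported in $Q_0$ and constant on the cubes of $\cQ_\mu$,
$\mu\ge0$. We write $c=\int_0^\infty\one_{\{c>t\}}\,dt$. Lemma
\ref{lem:thin} and the bound
$|\{c>t\}|\le\min(1,t^{-r_1}\|c\|_{r_1}^{r_1})$ give
\begin{equation}\label{eq:step}
  \cR_N(c)\lesssim(1+\mu)N^{1/r-1/q}\int_0^\infty|\{c>t\}|^{1/r}\,dt
  \lesssim(1+\mu)N^{1/r-1/q}\|c\|_{r_1}.
\end{equation}
Taking positive and negative parts, the resulting estimate holds for all
real $c$ of this kind.

Now expand $a\one_{Q_0}=\sum_{\mu\ge0}c_\mu$, where
$c_0=\E_0(a\one_{Q_0})$ and $c_\mu=(\E_\mu-\E_{\mu-1})(a\one_{Q_0})$. By
Poincar\'e's inequality,
$\|c_\mu\|_{r_1}\lesssim\min(1,2^{\lambda-\mu})\,b_0$. Summing
\eqref{eq:step} over $\mu$ we get
\[
  \cR_N(a\one_{Q_0})\lesssim N^{1/r-1/q}(1+\lambda)^2\,b_0 .
\]
Apply this to $a(\cdot+m)$, translate back with \eqref{eq:shift}, and sum
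over $m$.
\end{proof}

\section{Upper Estimates for $P_E$}

Theorem \ref{thm:profile} requires slightly more integrability and
smoothness than the hypothesis $\phi\in H^{s,r}$ states. We first show
that the refinement equation supplies both. Then we estimate the
synthesis of a function from its coefficients, and obtain the estimate
for $P_E$ by duality.

\subsection{Regularity of the Wavelets}\hfill

Statements of the following kind are well known in the theory of
refinable functions; compare \cite{Vil} for (b) and \cite[Section
5.5]{Dau} for (c). We give proofs in the form needed here.

\begin{lem}\label{lem:regularity}
Let $s\ge0$ and $1<r<\infty$.
\begin{itemize}
\item[(a)] $\phi\in H^{s,r}$ if and only if $\Psi\subset H^{s,r}$.
\item[(b)] If $\phi\in H^{s,r}$, then $\phi\in H^{s_1,r_1}$ for some
  $s_1>s$ and $r_1>r$.
\item[(c)] If $\phi\in H^{s,r}$, then $\int x^\alpha\psi\,dx=0$ for all
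  $\psi\in\Psi$ and $|\alpha|\le s$.
\end{itemize}
\end{lem}

\begin{proof}
By orthonormality and compact support, $\phi$ and each $\psi\in\Psi$ are
finite linear combinations of the functions $\phi(2\cdot-k)$.

(a) This observation gives one implication. For the other, expand in
$L^2$
\[
  \phi=\sum_{j<0}\sum_{\psi\in\Psi}\sum_k
  2^{jd}\langle\phi,\psi(2^j\cdot-k)\rangle\,\psi(2^j\cdot-k).
\]
For each $j<0$ there are boundedly many nonzero terms. Their coefficients
are $O(2^{jd})$, and $\|\psi(2^j\cdot-k)\|_{H^{s,r}}\lesssim2^{-jd/r}$.
So the series converges in $H^{s,r}$.

(b) Fix an integer $m>s$, and let $\Pi$ be the space of polynomials of
degree less than $m$. Write $3Q$ for the concentric triple of a cube $Q$.
For $g\in L^r(3Q_0)$ and $n\ge0$ put
\[
  \delta_n(g)=\Big(\sum_{Q\in\cQ_n,\ Q\subset Q_0}
  \dist_{L^r(3Q)}(g,\Pi)^r\Big)^{1/r}.
\]
Let $Z$ be the finite dimensional space spanned by the restrictions to
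$3Q_0$ of $\Pi$ and of the integer translates of $\phi$. On $Z/\Pi$ each
$\delta_n$ is a seminorm and $\delta_0$ is a norm. Let $\alpha_n$ be the
least constant with $\delta_n\le\alpha_n\delta_0$ on $Z$.

If $g\in Z$ and $Q=Q_{n,k}\subset Q_0$, then by the refinement equation
$g_Q(x)=g(2^{-n}(x+k))$, $x\in3Q_0$, again belongs to $Z$. Hence
\[
  \delta_{n+l}(g)^r=2^{-nd}\sum_Q\delta_l(g_Q)^r
  \le\alpha_l^r\,2^{-nd}\sum_Q\delta_0(g_Q)^r=\alpha_l^r\,\delta_n(g)^r,
\]
so $\alpha_{n+l}\le\alpha_n\alpha_l$.

We have $\delta_n(g)\lesssim\|g\|_r$, and
$\delta_n(g)\lesssim2^{-nm}\|g\|_{W^{m,r}}$ by Poincar\'e's inequality.
Interpolation gives $\delta_n(g)\lesssim2^{-ns}\|g\|_{H^{s,r}}$. Since
$W^{m,r}$ is dense in $H^{s,r}$ and $m>s$, it follows that
$2^{ns}\delta_n(g)\to0$ for every $g\in H^{s,r}$. Applying this to the
translates of $\phi$ and using $\dim Z<\infty$, we get
$2^{ns}\alpha_n\to0$. By submultiplicativity there is $0<\eta<m-s$ with
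$\alpha_n\lesssim2^{-n(s+\eta)}$.

For $|h|\le2^{-n}/m$ the $m$--th difference satisfies
$\|\Delta_h^mg\|_{L^r(Q_0)}\le2^m\delta_n(g)$. Summing over the finitely
many relevant translates of $\phi$, we obtain
$\|\Delta^m_h\phi\|_{L^r(\R^d)}\lesssim|h|^{s+\eta}$. Thus $\phi$ lies in
the Besov space $B^{s+\eta}_{r,\infty}$. This space embeds into
$H^{s_1,r_1}$ whenever $r_1>r$ and $s_1+d(1/r-1/r_1)<s+\eta$.

(c) Suppose that $\psi$ has a nonzero moment of order $\ell\le s$, and
take $\ell$ minimal. Put
\[
  \mathcal L=\sum_{|\alpha|=\ell}\frac{\int x^\alpha\psi\,dx}{\alpha!}\,\partial^\alpha,
  \qquad
  T_jg=2^{j\ell}\sum_k\Big(\int g(2^{-j}(k+y))\psi(y)\,dy\Big)\one_{Q_{j,k}}.
\]
Since $\psi$ annihilates polynomials of degree less than $\ell$,
Poincar\'e's inequality shows that the operators $T_j:W^{\ell,r}\to L^r$
are uniformly bounded. By Taylor's formula $T_jg\to\mathcal Lg$ for
$g\in C_c^\infty$, hence for all $g\in W^{\ell,r}$. But $T_j\phi=0$ for
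$j\ge0$ by orthogonality. So $\mathcal L\phi=0$, and the Fourier
transform gives $\phi=0$, a contradiction.
\end{proof}

\subsection{The Synthesis Estimate}\hfill

\begin{pro}\label{pro:synthesis}
Let $X$ be a UMD space of cotype $q$, let $p\le r\le q<\infty$ and
$s\in\R$. Suppose that $\psi\in\Psi$ lies in $H^{s_1,r_1}$ for some
$s_1>s$ and $r_1>r$. Suppose also that its moments of order less than $M$
vanish, where $M\ge1$ is an integer and $M>-s$. Then
\[
  \Big\|\sum_{j\ge0}S^\psi_jg_j\Big\|_{H^{s,p}_X}
  \lesssim N^{1/r-1/q}\,\rad{2^{js}g_j}
\]
for every adapted sequence with at most $N$ nonzero terms.
\end{pro}

\begin{proof}
Put $F=\sum_jS_j^\psi g_j$ and $\psi_\lambda=\Theta(2^{-\lambda}D)\psi$,
$\lambda\in\Z$. For $k\ge1$ we have $L_kS^\psi_j=S_j^{\psi_{k-j}}$.
Grouping the terms according to $\lambda=k-j$, we obtain for every $n$
\begin{equation}\label{eq:diagonals}
  \rad{(2^{ks}L_kF)_{1\le k\le n}}
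  \le\sum_{\lambda\in\Z}2^{\lambda s}\,\cR_N(\psi_\lambda)\,\rad{2^{js}g_j}.
\end{equation}

\emph{The terms $\lambda\ge0$.} Since $\psi\in H^{s_1,r_1}$,
\[
  \|\psi_\lambda\|_{r_1}+2^{-\lambda}\|\nabla\psi_\lambda\|_{r_1}
  \lesssim2^{-\lambda s_1}.
\]
Outside a fixed large ball we have
$|\psi_\lambda(x)|+2^{-\lambda}|\nabla\psi_\lambda(x)|
\le C_K2^{\lambda d}(2^\lambda|x|)^{-K}$ for every $K$. So Theorem
\ref{thm:profile} applies with
$b_m\lesssim2^{-\lambda s_1}(1+|m|)^{-d-1}$ and gives
\[
  \cR_N(\psi_\lambda)\lesssim N^{1/r-1/q}(1+\lambda)^2\,2^{-\lambda s_1}.
\]

\emph{The terms $\lambda=-\ell<0$.} Expand the kernel of
$\Theta(2^\ell D)$ by Taylor's formula and use the vanishing moments.
This gives
\begin{equation}\label{eq:low}
  |\psi_{-\ell}(x)|+|\nabla\psi_{-\ell}(x)|
  \lesssim2^{-\ell(d+M)}(1+2^{-\ell}|x|)^{-d-1}.
\end{equation}
Theorem \ref{thm:profile}, with its parameter $\lambda$ equal to $0$,
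yields
\[
  \cR_N(\psi_{-\ell})\lesssim N^{1/r-1/q}(1+\ell)\,2^{-\ell M}.
\]

As $s_1>s$ and $M+s>0$, the series in \eqref{eq:diagonals} is
$\lesssim N^{1/r-1/q}\rad{2^{js}g_j}$.

\emph{The term $k=0$.} Here $L_0S_j^\psi=S_j^a$ with
$a=\Phi(2^jD)\psi$, and $a$ obeys the bound \eqref{eq:low} with $\ell=j$.
By \eqref{eq:single},
\[
  \|L_0F\|_{L^p_X}\lesssim\sum_{j\ge0}2^{-j(M+s)}\|2^{js}g_j\|_{L^p_X}
  \lesssim\rad{2^{js}g_j}.
\]
The proposition now follows from \eqref{eq:LP}.
\end{proof}

\subsection{Estimates for $P_E$}\hfill

\begin{pro}\label{pro:upper}
Let $X$ be a UMD space of cotype $q$, let $p\le r\le q<\infty$ and
$s\ge0$. If $\phi\in H^{s,r}$, then $\Gamma(N)\lesssim N^{1/r-1/q}$.
\end{pro}

\begin{proof}
We split $E$ according to the generating function. If $E$ consists of
translates of $\phi$, then \eqref{eq:single} with $a=J^s\phi$ and $j=0$
gives
\[
  \|P_Ef\|_{H^{s,p}_X}
  \lesssim\Big(\sum_k\|\langle f,\phi(\cdot-k)\rangle\|^p\Big)^{1/p}
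  \lesssim\|f\|_{L^p_X}\le\|f\|_{H^{s,p}_X}.
\]

Now let $E$ be generated by one $\psi\in\Psi$, and identify it with a set
of pairs $(j,k)$. Then $P_Ef=\sum_jS_j^\psi g_j$, where
\[
  g_j=\sum_{k:\,(j,k)\in E}2^{jd}\langle f,\psi(2^j\cdot-k)\rangle\,\one_{Q_{j,k}}.
\]
By Lemma \ref{lem:regularity}, the hypotheses of Proposition
\ref{pro:synthesis} hold with $M=\lfloor s\rfloor+1$. So it remains to
prove
\begin{equation}\label{eq:analysis}
  \rad{2^{js}g_j}\lesssim\|f\|_{H^{s,p}_X}.
\end{equation}

Let $q^*\ge p'$ be a finite cotype of $X^*$. Since $\phi\in L^{q^*}$,
Lemma \ref{lem:regularity} gives $\psi\in H^{s_1,r_1}$ with some $s_1>0$
and $r_1>q^*$. Also $M>s$. Hence Proposition \ref{pro:synthesis} applies
to $H^{-s,p'}_{X^*}$, with both $r$ and $q$ equal to $q^*$, and its bound
is then independent of $N$.

Let $h_j\in L^{p'}_{X^*}$ with $\rad{h_j}\le1$. Put
$\tilde h_j=\one_{U_j}\E_jh_j$, where $U_j$ is the union of the cubes
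$Q_{j,k}$ with $(j,k)\in E$. This sequence is adapted, and
$\rad{\tilde h_j}\lesssim1$ by \eqref{eq:stein}. Therefore
\[
  \Big|\sum_j\langle2^{js}g_j,h_j\rangle\Big|
  =\Big|\Big\langle f,\sum_jS_j^\psi(2^{js}\tilde h_j)\Big\rangle\Big|
  \lesssim\|f\|_{H^{s,p}_X}\,\rad{\tilde h_j}\lesssim\|f\|_{H^{s,p}_X}.
\]
By \eqref{eq:kconvex} this proves \eqref{eq:analysis}.
\end{proof}

\section{Lower Estimates for $P_E$}\label{s:lower}

In this section $X\ne\{0\}$ is an arbitrary Banach space and $s\ge0$. We
show that projections onto widely separated levels dominate a certain
transform of martingales on a product of tori. The UMD--property and the
restriction on $s$ are then read off from that transform.

\subsection{Transference to a Product of Tori}\hfill

Assume $\phi\in H^{s,p}$ and fix $\psi\in\Psi$. Choose $j_0\ge0$ so that
$\omega=2^{j_0d/2}\psi(2^{j_0}\cdot)$ is supported in $(-1/4,1/4)^d$. On
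$\T^d=\R^d/\Z^d$ put
\[
  \rho=\sum_{k\in\Z^d}\omega(\cdot-k),\qquad
  \rho_\pm=(-\Delta)^{\pm s/2}\rho .
\]
These are real and have mean zero. Moreover $\rho\ne0$, and $\rho_-$ is
bounded. Since Sobolev regularity is a local property, for $1<r<\infty$
\begin{equation}\label{eq:local}
  \psi\in H^{s,r}(\R^d)\quad\Longleftrightarrow\quad\rho_+\in L^r(\T^d).
\end{equation}
In particular $\rho_+\in L^p(\T^d)$ by Lemma \ref{lem:regularity}(a).

\begin{pro}\label{pro:transference}
Let $u\in L^p(\T^d)$ have mean zero. For $1\le a\le N$ let
$z_a=z_a(\theta_1,\dots,\theta_{a-1})$ belong to $L^p((\T^d)^{a-1};X)$.
Then for every $I\subset\{1,\dots,N\}$
\begin{equation}\label{eq:transference}
  |\langle u,\rho_-\rangle|\,\Big\|\sum_{a\in I}\rho_+(\theta_a)z_a\Big\|_p
  \le C\,\Gamma(N)\,\Big\|\sum_{a=1}^Nu(\theta_a)z_a\Big\|_p .
\end{equation}
The norms are those of $L^p((\T^d)^N;X)$, and $C$ depends only on $d$ and
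$p$.
\end{pro}

\begin{proof}
By approximation we may assume that $u$ and the $z_a$ are trigonometric
polynomials. Put $U=\sum_au(\theta_a)z_a$, and let $V$ be an
$X^*$--valued trigonometric polynomial on $(\T^d)^N$ with mean zero.

\emph{The test functions.} Let $0\le j_1<\dots<j_N$ be integers. For
$m=(m_1,\dots,m_N)$ in $(\Z^d)^N$ put $\xi(m)=\sum_a2^{j_a}m_a$. If
$m\ne0$, let $a(m)$ be the last index with $m_a\ne0$, and put
$\kappa(m)=2\pi\,2^{j_{a(m)}}|m_{a(m)}|$. Fix a real
$\chi\in C_c^\infty(\R^d)$ with $\|\chi\|_2=1$, write
$e_\xi(x)=e^{2\pi i\xi\cdot x}$, and define
\[
  f=\chi\sum_{m\ne0}\kappa(m)^{-s}\,\widehat U(m)\,e_{\xi(m)},\qquad
  g=\chi\sum_{n\ne0}\kappa(n)^{s}\,\widehat V(n)\,e_{\xi(n)}.
\]
Below, $\lim$ denotes the iterated limit in which first $j_N\to\infty$,
then $j_{N-1}\to\infty$, and so on down to $j_1$.

As $j_{a(m)}\to\infty$, the function
$e_{-\xi(m)}\kappa(m)^{\mp s}J^{\pm s}(\chi e_{\xi(m)})$ tends to $\chi$
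in $\cS$, as one sees on the Fourier side. Also, for continuous $G$ on
$(\T^d)^N$ and $w\in L^1(\R^d)$,
\[
  \lim\int_{\R^d}w(x)\,G(2^{j_1}x,\dots,2^{j_N}x)\,dx=\int w\cdot\int G.
\]
For characters $G$ this is the Riemann--Lebesgue lemma, and the general
case follows by uniform approximation. Hence
\begin{equation}\label{eq:norms}
  \lim\|f\|_{H^{s,p}_X}=\|\chi\|_p\|U\|_p,\qquad
  \lim\|g\|_{H^{-s,p'}_{X^*}}=\|\chi\|_{p'}\|V\|_{p'},
\end{equation}
where it suffices to read each inner limit as an upper limit.

\emph{The projection.} Let $E$ consist of those functions
$2^{j_id/2}\omega(2^{j_i}\cdot-k)$, $i\in I$, $k\in\Z^d$, whose support
meets that of $\chi$. This is a finite subset of $\cW$ with at most $N$
levels. We have
\[
  \langle P_Ef,g\rangle=\sum_{i\in I}\sum_{m,n\ne0}
  \langle\widehat U(m),\widehat V(n)\rangle\,B_i(m,n),
\]
where
\begin{align*}
  B_i(m,n)&=\Big(\frac{\kappa(n)}{\kappa(m)}\Big)^s\,2^{-j_id}\sum_kc_k(m)\,c_k(n),\\
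  c_k(m)&=\int(\chi e_{\xi(m)})(2^{-j_i}(k+y))\,\omega(y)\,dy .
\end{align*}
The numbers $c_k(m)$ are uniformly bounded, and they vanish outside a set
of $O(2^{j_id})$ indices $k$ which depends only on $j_i$. Fix $i,m,n$ and
put $a=a(m)$, $b=a(n)$ and $l=\max(a,b,i)$. Then $B_i(m,n)$ depends only
on $j_1,\dots,j_l$. We let $j_l\to\infty$ and distinguish four cases.

(1) $l=b>i$. Up to a factor of modulus one, $c_k(n)$ is the Fourier
transform of the fixed function $F=\chi(2^{-j_i}(k+\cdot))\,\omega$ at a
point of modulus comparable to $2^{j_b}$. Now $F\in H^{s,p}$ has compact
support, so $J^sF\in L^1$. The Riemann--Lebesgue lemma gives
$c_k(n)=o(2^{-j_bs})$. Since $\kappa(m)\ge1$, we get $B_i(m,n)\to0$.

(2) $l=a>\max(b,i)$. Here $c_k(m)\to0$ by the Riemann--Lebesgue lemma,
while the other factors stay bounded. So $B_i(m,n)\to0$.

(3) $l=i>\min(a,b)$. One of the functions $\chi e_{\xi(m)}$ and
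$\chi e_{\xi(n)}$ does not depend on $j_i$. By Lemma
\ref{lem:regularity}(c) its coefficients $c_k$ are $O(2^{-j_iM})$,
uniformly in $k$, where $M=\lfloor s\rfloor+1$. The factor
$(\kappa(n)/\kappa(m))^s$ is $O(2^{j_is})$. So again $B_i(m,n)\to0$.

(4) $a=b=i$. Let $\bar m$ and $\bar n$ arise from $m$ and $n$ by
replacing the $i$--th entry by $0$. Uniformly in $k$,
\[
  c_k(m)=(\chi e_{\xi(\bar m)})(2^{-j_i}k)\,\widehat\rho(-m_i)+O(2^{-j_i}),
\]
and likewise for $n$. Passing to the limit in the Riemann sums,
\[
  B_i(m,n)\to\widehat{\rho_-}(-m_i)\,\widehat{\rho_+}(-n_i)
  \int\chi^2e_{\xi(\bar m+\bar n)}\,dx .
\]
In the remaining limits the integral tends to $1$ if $\bar m+\bar n=0$,
and to $0$ otherwise.

If $a(m)=i$, then
$\widehat U(m)=\widehat u(m_i)\,\widehat{z_i}(m_1,\dots,m_{i-1})$. Summing
the contributions of case (4), we therefore obtain
\[
  \lim\,\langle P_Ef,g\rangle
  =\langle u,\rho_-\rangle\,\Big\langle\sum_{i\in I}\rho_+(\theta_i)z_i,\,V\Big\rangle .
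\]
By \eqref{eq:norms}, the left side has modulus at most
$\|\chi\|_p\|\chi\|_{p'}\Gamma(N)\|U\|_p\|V\|_{p'}$. The sum on the right
has mean zero, so the restriction to $V$ of mean zero costs at most a
factor $2$. Taking the supremum over $V$ proves \eqref{eq:transference}.
\end{proof}

\subsection{The Necessary Conditions}\hfill

\begin{pro}\label{pro:lower}
Let $s\ge0$ and suppose that $\Gamma(1)<\infty$.
\begin{itemize}
\item[(a)] We have $\phi\in H^{s,p}$.
\item[(b)] If $\Gamma$ is bounded, then $X$ is UMD and
  $\phi\in H^{s,q_X}$.
\item[(c)] If $X$ is UMD and $\Gamma(N)=O(N^\gamma)$ with $\gamma\ge0$,
  then $\phi\in H^{s,r}$ for every $r>1$ with $1/r>\gamma+1/q_X$.
\end{itemize}
\end{pro}

\begin{proof}
Taking $E=\{\phi\}$ gives (a). So Proposition \ref{pro:transference} is
available for each $\psi\in\Psi$.

\emph{The choice of $u$.} Take $m_0\ne0$ with $\widehat\rho(m_0)\ne0$ and
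put $v(\theta)=\sgn\cos(2\pi m_0\cdot\theta)$. By Parseval's identity,
\[
  \int_{\T^d}\langle v(\cdot+y),\rho_+\rangle\,\langle v(\cdot+y),\rho_-\rangle\,dy
  =\sum_{m\ne0}|\widehat v(m)|^2\,|\widehat\rho(m)|^2>0 .
\]
Hence some translate $u$ of $v$ satisfies $\langle u,\rho_+\rangle\ne0$
and $\langle u,\rho_-\rangle\ne0$. The variables
$\varepsilon_a=u(\theta_a)$ are independent symmetric signs.

\emph{The UMD--property.} In \eqref{eq:transference} let $z_a$ be a
function of $\varepsilon_1,\dots,\varepsilon_{a-1}$. The conditional
expectation of $\rho_+(\theta_a)$ given
$\varepsilon_1,\dots,\varepsilon_N$ is
$\langle u,\rho_+\rangle\,\varepsilon_a$. Therefore
\[
  \Big\|\sum_{a\in I}\varepsilon_az_a\Big\|_p
  \lesssim\Gamma(N)\,\Big\|\sum_{a=1}^N\varepsilon_az_a\Big\|_p .
\]
If $\Gamma$ is bounded, Paley--Walsh differences are thus unconditional,
and $X$ is UMD.

\emph{The integrability of $\rho_+$.} In both (b) and (c) we now know
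that $q=q_X$ is finite. We claim that
\begin{equation}\label{eq:iid}
  \Big\|\Big(\frac1N\sum_{a=1}^N|\rho_+(\theta_a)|^q\Big)^{1/q}\Big\|_p
  \lesssim\Gamma(N).
\end{equation}
If $q>2$, then $X$ is infinite dimensional. We apply
\eqref{eq:transference} with $I=\{1,\dots,N\}$ and the constant functions
$z_a=x_a$ from \eqref{eq:MP}, and \eqref{eq:iid} follows. If $q=2$, we
take all $z_a$ equal to one unit vector. Khintchine's inequality gives
$\|\sum_a\rho_+(\theta_a)\|_p\lesssim\Gamma(N)N^{1/2}$. The summands are
independent with mean zero, so by the Marcinkiewicz--Zygmund inequality
the left side is comparable to
$\|(\sum_a|\rho_+(\theta_a)|^2)^{1/2}\|_p$. This proves the claim.

By the strong law of large numbers, the average in \eqref{eq:iid} tends
almost surely to $\int|\rho_+|^q$, whether or not this integral is
finite. If $\Gamma$ is bounded, Fatou's lemma gives $\rho_+\in L^q$.

If $\Gamma(N)=O(N^\gamma)$, then by \eqref{eq:iid} and Chebyshev's
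inequality there is $K$ such that, for every $N$, the event
$\max_{a\le N}|\rho_+(\theta_a)|\le KN^{\gamma+1/q}$ has probability at
least $1/2$. By independence,
\[
  \big|\{\theta\in\T^d:|\rho_+(\theta)|>KN^{\gamma+1/q}\}\big|
  \le\frac{\log2}{N},\qquad N\ge1 .
\]
Hence $\rho_+\in L^r$ whenever $1/r>\gamma+1/q$.

These conclusions hold for every $\psi\in\Psi$. Assertions (b) and (c)
now follow from \eqref{eq:local} and Lemma \ref{lem:regularity}(a).
\end{proof}

\end{document}
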